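\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\noi{\noindent}
\newcommand{\sv}[1]{\boldsymbol{\sigma}\cdot\hat{\bf #1}}

\title{Sum rules at arbitrary recoil and the $\frac12$ versus $\frac32$ hierarchy\\ in the heavy quark limit of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dominance of $j=\frac32$ over $j=\frac12$ $P$-wave mesons in semileptonic $B$ decays is usually inferred from sum rules that hold at zero recoil, where the rates vanish. We prove it for the rates themselves, in the heavy quark limit. The sums $\sum_n|\tau^{(n)}_{1/2}(w)|^2$ and $\sum_n|\tau^{(n)}_{3/2}(w)|^2$ are expressed separately, for all $w$, as integrals of the elastic Isgur-Wise function. From them we obtain the best bounds on $\Gamma_{1/2}$ and $\Gamma_{1/2}/\Gamma_{3/2}$ that the leading order sum rules allow for a given slope $\rho^2$. In particular $\Gamma_{1/2}<\frac13\Gamma_{3/2}$ if $\rho^2\le\frac32$ and $w_{max}\le\frac32$, whatever the shape of the form factors. The form factor of the lowest $j=\frac32$ doublet is bounded from below by zero recoil quantities, without assuming that this doublet saturates the sum rules. The energy-weighted version of the method gives an upper bound of Voloshin type on the curvature of the Isgur-Wise function.
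\end{abstract}

It was found by Uraltsev \cite{U} that the non-forward amplitude $B(v_i)\to D^{(n)}(v')\to B(v_f)$ provides a companion to the Bjorken sum rule (SR) \cite{B}. Let $\tau^{(n)}_j(w)$ be the Isgur-Wise (IW) functions for the transitions to the $P$-wave doublets $D_J(j)$, and let $\rho^2=-\xi'(1)$ be the slope of the elastic IW function. The two SR are equivalent to
\beq \label{zero}
\sum\nolimits_n|\tau^{(n)}_{3/2}(1)|^2-\sum\nolimits_n|\tau^{(n)}_{1/2}(1)|^2=\frac14\ ,\qquad
\sum\nolimits_n|\tau^{(n)}_{1/2}(1)|^2=\frac13\Big(\rho^2-\frac34\Big)\ .
\eeq
\noi Le Yaouanc, Oliver, P\`ene, Raynal and Mor\'enas \cite{src} argued from these relations that one should expect
\beq \label{hier}
\Gamma\big[\bar B\to D_{0,1}(\tfrac12)\,\ell\nu\big]\ll\Gamma\big[\bar B\to D_{1,2}(\tfrac32)\,\ell\nu\big]\ ,
\eeq
\noi and stressed that the data disagreed. Two steps separate (\ref{zero}) from (\ref{hier}). One must know how the form factors behave for $w>1$, and how the sums are shared among the states $n$. Later discussions of this puzzle \cite{puzzle} take these steps by means of quark model slopes and of saturation by $n=0$, supported at $w=1$ by lattice QCD \cite{latt}.

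The SR themselves have been much extended by Le Yaouanc, Oliver and Raynal \cite{LOR}. They obtained lower bounds on the derivatives of $\xi$, such as $\sigma^2\ge\frac15[4\rho^2+3(\rho^2)^2]$ for the curvature $\sigma^2=\xi''(1)$. They also found relations in which one factor stays at zero recoil, for instance
\beq \label{mixed}
2(w+1)\sum\nolimits_n\tau^{(n)}_{3/2}(1)\,\tau^{(n)}_{3/2}(w)-4\sum\nolimits_n\tau^{(n)}_{1/2}(1)\,\tau^{(n)}_{1/2}(w)=\xi(w)\ .
\eeq
\noi Energy-weighted analogues of (\ref{mixed}) were given in \cite{JLOR}, and the elastic functions compatible with all the leading order SR were classified in \cite{Lor} by means of the Lorentz group. The rates, however, involve $|\tau^{(n)}_j(w)|^2$. To our knowledge these squares have been constrained at $w>1$ only in combination with the other values of $j^P$, as in the Bjorken SR. Here we determine their sums for each $j^P$ separately. The main result is the optimal bound (\ref{main}) on the ratio of the rates. We then deal with the sharing among the states $n$.

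Our hypotheses are those of \cite{LOR,Lor}. Corrections in $1/m_Q$ and hard gluon corrections are neglected. A current matrix element is then the product of a free heavy quark matrix element and of an overlap between states of the light cloud \cite{Falk}. For each velocity $v'$ the cloud states form a complete orthonormal set, and sums over $n$ include the continuum. For the ground state, with Pauli spinors $\chi_i$, $\chi_f$,
\beq \label{overlap}
\langle v_f,\chi_f|v_i,\chi_i\rangle=\xi(w_{if})\;\bar u(v_f,\chi_f)\,u(v_i,\chi_i)\ ,\qquad w_{if}=v_i\cdot v_f\ .
\eeq
\noi We take $v'$ at rest and write
\beq
v=(w,\ \hat{\bf v}\sinh t)\ ,\quad w=\cosh t\ ,\quad c=\cosh\frac t2\ ,\quad s=\sinh\frac t2\ ,\quad
u(v,\chi)=\begin{pmatrix}c\,\chi\\ s\,\sv{v}\,\chi\end{pmatrix} .
\eeq
\noi A cloud of spin-parity $j^P$ is labelled by $j$ and by the value $L=j\pm\frac12$ for which $P=(-1)^{L+1}$. No quark model is implied by this label. The other value is called $L'=2j-L$.

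Invariance under rotations and parity fixes the angular dependence of the transition overlaps in terms of the spinor spherical harmonics $\Omega_{jLm}$:
\beq \label{adef}
\langle n,j,L,m|v,\chi\rangle=\sqrt{4\pi}\;a^{(n)}_{jL}(w)\;\Omega_{jLm}(\hat{\bf v})^\dagger\chi\ .
\eeq
\noi At equal arguments $4\pi\sum_m\Omega_{jLm}\Omega_{jLm}^\dagger$ is $j+\frac12$ times the unit matrix. The probability for the cloud to end in the channel $(j,L)$ is therefore $(j+\frac12)\sum_n|a^{(n)}_{jL}|^2$, for any $\chi$. In the normalization of \cite{B}, and up to constant phases, $a_{\frac12,1}=2s\,\tau_{1/2}$ and $a_{\frac32,1}=2sc^2\,\tau_{3/2}$. The two $P$-wave probabilities are thus
\beq \label{W}
W_{1/2}(w)=2(w-1)\sum\nolimits_n|\tau^{(n)}_{1/2}(w)|^2\ ,\qquad
W_{3/2}(w)=(w-1)(w+1)^2\sum\nolimits_n|\tau^{(n)}_{3/2}(w)|^2\ .
\eeq
\noi The rate $\Gamma_j$, summed over $n$ and over both members of each doublet, is the free quark rate multiplied by this probability \cite{B}. For massless leptons,
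\beq \label{rate}
\frac{d\Gamma_j}{dw}=\frac{G_F^2|V_{cb}|^2m_B^5}{12\pi^3}\;r^3\sqrt{w^2-1}\;\big[3w(1+r^2)-2r(1+2w^2)\big]\;W_j(w)\ ,
\eeq
\noi with $1\le w\le w_{max}=(1+r^2)/2r$. The ratio $r$ of the final to the initial mass is common to all the states in the heavy quark limit.

Let us insert the states at rest in (\ref{overlap}). With $z=\hat{\bf v}_f\cdot\hat{\bf v}_i$ and $w_{if}=w_iw_f-z\sinh t_i\sinh t_f$, we get the identity between $2\times2$ matrices
\beq \label{compl}
4\pi\sum_{njLm}a^{(n)}_{jL}(w_f)^*a^{(n)}_{jL}(w_i)\,\Omega_{jLm}(\hat{\bf v}_f)\,\Omega_{jLm}(\hat{\bf v}_i)^\dagger
=\xi(w_{if})\big[c_ic_f-s_is_f(\sv{v}_f)(\sv{v}_i)\big]\ .
\eeq
\noi This is the general SR of \cite{LOR} in two-component form. It was exploited there by differentiating at the boundary of the kinematical domain. We project it instead on partial waves. For any function of $z$ the addition theorem reads
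\beq \label{add}
f(z)=4\pi\sum_{jLm}[f]_L\;\Omega_{jLm}(\hat{\bf v}_f)\,\Omega_{jLm}(\hat{\bf v}_i)^\dagger\ ,\qquad
[f]_L=\frac12\int_{-1}^1dz\,f(z)P_L(z)\ .
\eeq
\noi Since $\sv{v}\;\Omega_{jLm}=-\Omega_{jL'm}$, the second term of (\ref{compl}) is diagonal too, with $L$ and $L'$ exchanged. Hence, for every $j^P$,
\beq \label{master}
\sum\nolimits_n a^{(n)}_{jL}(w_f)^*\,a^{(n)}_{jL}(w_i)=c_ic_f\,[\xi]_L-s_is_f\,[\xi]_{L'}\ .
\eeq
\noi For $w_i=w_f=w$ this gives
\beq \label{Wsep}
W_{1/2}=c^2[\xi]_1-s^2[\xi]_0\ ,\qquad W_{3/2}=2\big(c^2[\xi]_1-s^2[\xi]_2\big)\ .
\eeq
\noi The term $[\xi]_1$ cancels in $W_{3/2}-2W_{1/2}$. Dividing this difference by $4(w-1)$ we obtain {\it the Uraltsev SR at arbitrary recoil}:
\beq \label{Ural}
\Big(\frac{w+1}2\Big)^2\sum_n|\tau^{(n)}_{3/2}(w)|^2-\sum_n|\tau^{(n)}_{1/2}(w)|^2
=\frac3{16}\int_{-1}^1dz\,(1-z^2)\;\xi\big(w^2-(w^2-1)z\big)\ .
\eeq
\noi For $w\to1$, (\ref{Wsep}) and (\ref{Ural}) reduce to (\ref{zero}). The same combination of (\ref{master}) gives (\ref{mixed}) for $w_f\to1$.

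These relations require $\xi$ up to $2w^2-1$, mostly outside the range of $B\to D^{(*)}\ell\nu$. We shall show that the slope alone is enough to bound them. We use the following result of \cite{Lor}, eqs.~(49)--(52) and (63). Under the above hypotheses there is a probability measure $\nu$ on $x\ge0$ such that
\beq \label{rep}
\xi(w)=\int d\nu(x)\,\xi^x(w)\ ,\qquad
\xi^x(w)=\frac1{2sc^3}\int_0^tdu\,\cosh\frac u2\,\cos xu=\frac{s\cos xt+2xc\sin xt}{sc^3(1+4x^2)}\ .
\eeq
\noi Denoting by $\langle\ \rangle$ the average over $\nu$, one has
\beq \label{mom}
3\rho^2=\big\langle x^2+\tfrac94\big\rangle\ ,\qquad
15\sigma^2=\big\langle(x^2+\tfrac94)(x^2+\tfrac{25}4)\big\rangle\ .
\eeq

We first need (\ref{master}) for a single $\xi^x$. Let $p=(1,\hat{\bf p})$. In the space of Pauli spinors on the unit sphere, with measure $d\Omega_p/4\pi$, consider the vectors
\beq \label{Psi}
\Psi_{v,\chi}(\hat{\bf p})=(p\cdot v)^{-3/2+ix}\,\big[c-s\,(\sv{p})(\sv{v})\big]\chi\ .
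\eeq
\noi This is a standard realization of the principal series of the Lorentz group, with both helicities. The vectors $\sqrt{4\pi}\,\Omega_{jLm}(\hat{\bf p})$ form an orthonormal basis, with one multiplet in each channel. By (\ref{add}), the components of (\ref{Psi}) on this basis have the form (\ref{adef}), with
\beq
a^x_{jL}=c\,[f]_L-s\,[f]_{L'}\ ,\qquad f(z)=(w-2scz)^{-3/2+ix}\ .
\eeq
\noi To compute them put $e^u=w-2scz$, so that $-t\le u\le t$ and
\[
c-sz=\frac{e^{u/2}}{c}\cosh\frac u2\ ,\qquad cz-s=-\frac{e^{u/2}}{s}\sinh\frac u2\ ,\qquad
1-z^2=\frac{e^u(w-\cosh u)}{2s^2c^2}\ .
\]
\noi For $j=\frac32$ integrate first by parts, using $cz-sP_2(z)=-\frac12\frac{d}{dz}[(1-z^2)(c-sz)]$. The result is
\beq \label{ax}
a^x_{\frac12,0}=c\,\xi^x\ ,\qquad a^x_{\frac12,1}=-i\,b(x,w)\ ,\qquad
a^x_{\frac32,1}=\Big(\frac32-ix\Big)\frac{2s}{3c^3}\,F(x,w)\ ,
\eeq
\noi where
\begin{align}
b&=\frac1{2s^2c}\int_0^tdu\,\sinh\frac u2\,\sin xu=\frac{c\sin xt-2xs\cos xt}{s^2c\,(1+4x^2)}\ ,\label{b}\\
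F&=\frac3{8s^3}\int_0^tdu\,\cosh\frac u2\,(w-\cosh u)\cos xu\nonumber\\
&=\frac{3\,\big[s(3s^2-4x^2c^2)\cos xt+2xc(2w-1)\sin xt\big]}{s^3(1+4x^2)(9+4x^2)}\ .\label{F}
\end{align}
\noi Up to a kinematical factor, $b$ is the parity-changing function that appears in eq.~(47) of \cite{Lor}.

The vectors (\ref{Psi}) satisfy (\ref{overlap}) with $\xi=\xi^x$. Indeed,
\[
\Psi_f^\dagger\Psi_i=(p\cdot v_f)^{-3/2-ix}\,(p\cdot v_i)^{-3/2+ix}\;\bar u_f\,(\gamma\cdot p)\,u_i
\]
\noi is homogeneous of degree $-2$ in the null vector $p$, so that its integral over directions is Lorentz invariant. In the rest frame of $v_f$ this integral is $a^x_{\frac12,0}\,\chi_f^\dagger\chi_i=\xi^x\,\bar u_fu_i$. Therefore (\ref{master}) holds for $\xi^x$, with a single term on the left. Its right-hand side is linear in $\xi$, and $|\xi^x|\le1$, so we may integrate over $\nu$:
\beq \label{spec}
\sum\nolimits_n a^{(n)}_{jL}(w_f)^*\,a^{(n)}_{jL}(w_i)=\big\langle a^x_{jL}(w_f)^*\,a^x_{jL}(w_i)\big\rangle\ .
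\eeq
\noi In particular $W_j=\langle W^x_j\rangle$, with
\beq \label{Wx}
W^x_{1/2}=b^2\ ,\qquad W^x_{3/2}=\frac{8s^2}{9c^6}\Big(x^2+\frac94\Big)F^2\ .
\eeq

Suppose now that we only know $\rho^2\le\bar\rho^2$. By (\ref{mom}) this means
\beq
\langle x^2\rangle\le\bar x^2\ ,\qquad \bar x=\sqrt{3\bar\rho^2-\tfrac94}\ .
\eeq
\noi Then {\it for every $w$}
\beq \label{half}
W_{1/2}(w)\le\max_{0\le x\le\bar x}b(x,w)^2\ ,
\eeq
\noi {\it and the maximum is at $x=\bar x$ if $\bar xt\le\pi/2$.} The bound is attained when $\nu$ is concentrated at the maximum.

To prove (\ref{half}), fix $t>0$ and consider the interval $0\le x\le\pi/t$. The integral in (\ref{b}) shows that $b\ge0$ there, and that $b/x$ and $\partial_xb$ are decreasing. The derivative is proportional to $\int_0^tdu\,u\sinh\frac u2\cos xu$. It is positive for $xt\le\pi/2$. It is negative for $xt=\pi$, as one sees by pairing $u$ with $t-u$. So $b$ has a single maximum $x_*$ in the interval, and $x_*>\pi/2t$.

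This is also the maximum of $|b|$ over all $x\ge0$. Indeed,
\[
b=E(x)\,\sin\Big(xt-\arctan\frac{2xs}{c}\Big)\ ,\qquad
E(x)=\frac{\sqrt{1+s^2(1+4x^2)}}{s^2c\,(1+4x^2)}\ ,
\]
\noi and $E$ is decreasing. The phase passes through $\pi/2$ at some $x_1<\pi/t$, and for $x\ge x_1$ one has $|b(x)|\le E(x_1)=b(x_1)\le b(x_*)$.

Finally, $\partial b^2/\partial(x^2)=(b/x)\,\partial_xb$ is positive and decreasing for $x<x_*$, and vanishes at $x_*$. Hence $h(y)=b(\min(\sqrt y,x_*))^2$ is a concave non-decreasing function of $y\ge0$, and $b(x)^2\le h(x^2)$. Jensen's inequality gives $W_{1/2}\le h(\bar x^2)$, which is (\ref{half}).

A weaker but simpler form follows from $|\sin xu|\le x\sinh u$, which gives $|b|\le2xs/3c$ and thus
\beq \label{simple}
W_{1/2}(w)\le\frac43\Big(\rho^2-\frac34\Big)\frac{w-1}{w+1}\qquad\hbox{for all }w\ .
\eeq
\noi The Bjorken SR at finite recoil gives only $W_{1/2}\le1-\frac{w+1}2\,\xi^2$, which for $\rho^2=1$ is nine times larger near $w=1$.

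Next we bound the right-hand side of (\ref{Ural}) from below. The function $\cos\min(\sqrt y,\pi)$ of $y\ge0$ is convex and non-increasing, and it never exceeds $\cos\sqrt y$. Jensen's inequality then gives $\langle\cos xu\rangle\ge\cos\bar xu$ for $\bar xu\le\pi$, an inequality familiar from the Mandelstam-Tamm bound \cite{MT}. The weight in (\ref{rep}) is positive, and therefore
\beq \label{xilow}
\xi(\cosh t')\ge\xi^{\bar x}(\cosh t')\qquad\hbox{for }\ \bar xt'\le\pi\ .
\eeq
\noi The integral in (\ref{Ural}) runs over $0\le t'\le2t$. By (\ref{rep}), $\xi^{\bar x}(\cosh t')$ has the sign of $\sin[\bar xt'+\arctan(\tanh(t'/2)/2\bar x)]$. Both (\ref{xilow}) and $\xi^{\bar x}\ge0$ thus hold throughout the integral if
\beq \label{dom}
2\bar xt+\arctan\frac{\tanh t}{2\bar x}\le\pi\ .
\eeq
\noi The left-hand side of (\ref{dom}) increases with $t$, and the condition implies $\bar xt\le\pi/2$. For $w>1$ in this domain, (\ref{half}) and (\ref{Ural}) give
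\beq \label{two}
W_{1/2}\le W^{\bar x}_{1/2}\ ,\qquad W_{3/2}-2W_{1/2}\ge W^{\bar x}_{3/2}-2W^{\bar x}_{1/2}>0\ .
\eeq
\noi The ratio $W_{1/2}/W_{3/2}$ is an increasing function of the first of these two quantities and a decreasing function of the second. Moreover, both inequalities are preserved by integration with the positive weight (\ref{rate}). We conclude that, {\it if $\rho^2\le\bar\rho^2$ and (\ref{dom}) holds at $w_{max}$, then for $1<w\le w_{max}$}
\beq \label{main}
\frac{d\Gamma_{1/2}/dw}{d\Gamma_{3/2}/dw}\le R(w)\equiv\frac{3\,c^6\,b(\bar x,w)^2}{8\,\bar\rho^2s^2\,F(\bar x,w)^2}<\frac12\ ,\qquad
\Gamma_{1/2}\le\Gamma^{\bar x}_{1/2}\ ,\qquad
\frac{\Gamma_{1/2}}{\Gamma_{3/2}}\le\frac{\Gamma^{\bar x}_{1/2}}{\Gamma^{\bar x}_{3/2}}\ ,
\eeq
\noi {\it where $\Gamma_j^{\bar x}$ is the rate (\ref{rate}) computed with the elementary function $W_j^{\bar x}$.} The three bounds are saturated together by the states (\ref{Psi}) with $x=\bar x$, which satisfy all the leading order SR. No further use of these SR can improve them.

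The function $R$ starts from $R(1)=\frac12(1-3/4\bar\rho^2)$, in agreement with (\ref{zero}), and for $\bar x>0$ it increases with $w$. To see this, put $g_1=sc\,b$ and $g_3=(s/c)^2F$, so that $R$ is proportional to $(g_1/g_3)^2$. The closed forms (\ref{b}) and (\ref{F}) satisfy
\beq
\frac{d^2g_1}{dt^2}=\Big(\frac1{w-1}-\bar x^2\Big)g_1\ ,\qquad
\frac{d^2g_3}{dt^2}=\Big(\frac1{w-1}-\frac3{w+1}-\bar x^2\Big)g_3\ .
\eeq
\noi Both functions vanish at $t=0$ and are positive in the domain (\ref{dom}), where $g_3$ cannot vanish because of (\ref{two}). The Wronskian $g_1'g_3-g_1g_3'$ starts from zero and has derivative $3g_1g_3/(w+1)>0$, so that $g_1/g_3$ increases. It follows that $\Gamma_{1/2}/\Gamma_{3/2}\le R(w_{max})$.

Some values of $R$ are given in Table 1. For $\bar\rho^2=w=\frac32$ one has $\bar x=\frac32$ and $t=0.9624$, and the left-hand side of (\ref{dom}) is $3.131<\pi$. There $b=0.3287$ and $F=0.7984$, so that $R=0.331$. Hence
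\beq \label{third}
\Gamma_{1/2}<\frac13\,\Gamma_{3/2}\qquad\hbox{if}\quad\rho^2\le\frac32\quad\hbox{and}\quad w_{max}\le\frac32\ .
\eeq
\noi With the physical $B$ mass, $w_{max}\le\frac32$ holds for any final mass above $2.02$ GeV. Assuming factorization, the rates of $\bar B\to D_J(j)\,\pi$, summed in the same way, are proportional to $W_j$ at a single value of $w$. They obey the same bound, which makes precise the non-leptonic hierarchy also proposed in \cite{src}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $w=1$ & $w=1.3$ & $w=1.5$\\ \hline
$\bar\rho^2=1$ & 0.125 & 0.148 & 0.163\\ \hline
$\bar\rho^2=1.25$ & 0.200 & 0.237 & 0.263\\ \hline
$\bar\rho^2=1.5$ & 0.250 & 0.297 & 0.331\\ \hline
\end{tabular}
\caption{Largest allowed ratio $R(w)$ of the $j=\frac12$ to the $j=\frac32$ differential rate, from (\ref{main}).}
\end{table}

Note that some restriction on the recoil is unavoidable. For $\bar x>0$ and large $t$, the functions $g_1$ and $g_3$ tend to multiples of $\sin\bar xt-2\bar x\cos\bar xt$ and $8\bar x\sin\bar xt+(3-4\bar x^2)\cos\bar xt$, which are linearly independent. Thus $W^{\bar x}_{3/2}$ has zeros at which $W^{\bar x}_{1/2}\ne0$.

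There is also a simple absolute bound, valid for any slope. Insert (\ref{simple}) in (\ref{rate}) and replace the square bracket by its maximum over $w$:
\beq \label{abs}
\Gamma_{1/2}\le\frac{G_F^2|V_{cb}|^2m_B^5}{9\pi^3}\Big(\rho^2-\frac34\Big)\,r^2\Big[\frac9{16}(1+r^2)^2-2r^2\Big]\int_0^{\ln(1/r)}dt\,(\cosh t-1)^2\ .
\eeq
\noi For $r=0.44$, $|V_{cb}|=0.041$ and a $B$ lifetime of $1.52$ ps, the branching ratio is below $1.3\,\%\times(\rho^2-\frac34)$. The central value of $2.3\,\%$ quoted in \cite{src} for the broad states would need $\rho^2>2.5$.

Let us now come to the lowest doublet $n=0$. The upper bounds (\ref{half}), (\ref{simple}) and (\ref{abs}) apply to each $j=\frac12$ state. A lower bound for one $j=\frac32$ state needs further input, since (\ref{master}) is invariant under unitary mixing of the states $n$. It is enough to know $\tau^{(0)}_{3/2}(1)$ and $\sigma^2$. Define two angles in $[0,\pi/2]$ by
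\beq \label{angles}
\cos\alpha=\sqrt{\frac3{\rho^2}}\;|\tau^{(0)}_{3/2}(1)|\ ,\qquad
\cos\beta=1-\Big(\frac{\sigma^2}{\rho^2}-\frac54\Big)(w-1)\ .
\eeq
\noi Then, {\it as long as $\alpha+\beta<\pi/2$,}
\beq \label{excl}
|\tau^{(0)}_{3/2}(w)|\ge\sqrt{\frac{\rho^2}3}\;\Big(\frac2{w+1}\Big)^{5/2}\cos(\alpha+\beta)\ .
\eeq

For the proof, let $X(w)$ be the vector with components $X_n=\sqrt{3/\rho^2}\;c^5\,\tau^{(n)}_{3/2}(w)$. By (\ref{ax}) and (\ref{spec}),
\beq
\big(X(w_f),X(w_i)\big)=\int d\mu(x)\,F(x,w_f)\,F(x,w_i)\ ,\qquad d\mu=\frac{x^2+\frac94}{3\rho^2}\,d\nu\ .
\eeq
\noi By (\ref{mom}), $\mu$ is a probability measure and $\int x^2d\mu=5\sigma^2/\rho^2-\frac{25}4$. The substitution $\sinh\frac u2=s\eta$ turns (\ref{F}) into $F=\frac32\int_0^1d\eta\,(1-\eta^2)\cos xu$. Since $u\le2s\eta$, this gives $|F|\le1$ and $F\ge1-\frac15x^2(w-1)$. Consequently $\|X(1)\|=1$, $\|X(w)\|\le1$ and $\lambda\equiv(X(1),X(w))\ge\cos\beta$.

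Write $X(w)=\lambda X(1)+Y$. The vector $Y$ is orthogonal to $X(1)$ and has norm at most $\sin\beta$. As $|X_0(1)|=\cos\alpha$, we have $|Y_0|\le\sin\alpha\sin\beta$. Hence $|X_0(w)|\ge\cos\alpha\cos\beta-\sin\alpha\sin\beta$, which is (\ref{excl}).

Combining (\ref{excl}) with (\ref{half}), for $\bar\rho^2=\rho^2$ and $\bar xt\le\pi/2$, we can compare the whole $j=\frac12$ tower with the single doublet $n=0$, $j=\frac32$:
\beq \label{exclratio}
\frac{W_{1/2}(w)}{W^{(0)}_{3/2}(w)}\le\frac{3\,c^6\,b(\bar x,w)^2}{8\,\rho^2s^2\cos^2(\alpha+\beta)}\ .
\eeq
\noi This is a quantitative form of (\ref{hier}) that uses only three numbers defined at zero recoil. As an illustration take $\rho^2=1$, $\sigma^2\le1.6$ and $|\tau^{(0)}_{3/2}(1)|^2\ge0.28$, the last being typical of quark model and lattice values \cite{src,latt}. The right-hand side of (\ref{exclratio}) is then below $0.15$ at $w=1$ and below $0.33$ at $w=1.3$. Since (\ref{half}) and (\ref{excl}) hold separately, each can also be integrated over its own physical phase space.

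The two additional inputs can in turn be bounded by the spectrum. For this we extend to all recoils the SR that involve the level spacings $\Delta E^{(n)}$, assuming as in \cite{U,V} that the energy-weighted sums converge. The ground state matrix element of $\bar h_{v_f}\Gamma\,iD_\mu h_{v_i}$ is fixed by $\bar\Lambda=m_B-m_b$, by $\xi$ and by one subleading function $\xi_3$ \cite{Luke}. In the present notation its light cloud factor is
\beq \label{luke}
\bar u_f\big[\bar\Lambda\,\xi\,v_{i\mu}-A\,(v_i+v_f)_\mu+\xi_3\,\gamma_\mu\big]u_i\ ,\qquad
A=\frac{\bar\Lambda\,\xi+\xi_3}{w_{if}+1}\ ,
\eeq
\noi all functions being taken at $w_{if}$.

By the equation of motion of $h_{v'}$, the operator $\bar h_{v'}\Gamma\,iv'\!\cdot\!D\,h_{v_i}$ equals $iv'\!\cdot\!\partial\,(\bar h_{v'}\Gamma h_{v_i})$. Its matrix element to the state $n$ of velocity $v'$ is therefore the leading one multiplied by $\bar\Lambda w_i-\bar\Lambda-\Delta E^{(n)}$. Contracting (\ref{luke}) with $v'$ and inserting all the states of velocity $v'$, we find
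\beq
\sum_{\rm states}\Delta E^{(n)}\,\langle v_f|n\rangle\langle n|v_i\rangle
=\bar u_f\big[(w_i+w_f)A-\bar\Lambda\,\xi-\xi_3\,\gamma^0\big]u_i\ .
\eeq
\noi The matrix $\gamma^0$ only reverses the sign of the term $s_is_f$ in (\ref{compl}). The projection used for (\ref{master}) thus gives, for $w_i=w_f=w$,
\beq \label{energy}
\sum\nolimits_n\Delta E^{(n)}_{jL}\,|a^{(n)}_{jL}(w)|^2=c^2[K]_L-s^2[K+2\xi_3]_{L'}\ ,\qquad
K=(2w-1-w_{if})\,A(w_{if})\ .
\eeq

Let us expand in $q=w^2-1$. One has $w_{if}=1+q(1-z)$, $2w-1-w_{if}=qz-(w-1)^2$ and $s^2=q/4+O(q^2)$. To leading order,
\[
[\xi]_1=\frac q3\rho^2\ ,\quad[\xi]_2=\frac{q^2}{15}\sigma^2\ ,\quad[K]_1=\frac q3A(1)\ ,\quad
[K]_2=-\frac{2q^2}{15}A'(1)\ ,\quad[\xi_3]_1=-\frac q3\,\xi_3'(1)\ .
\]
\noi For $L=1$, (\ref{energy}) reduces to
\beq \label{vol}
\sum\nolimits_n\Delta E^{(n)}_{3/2}|\tau^{(n)}_{3/2}(1)|^2=\frac{\bar\Lambda+\xi_3(1)}6\ ,\qquad
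\sum\nolimits_n\Delta E^{(n)}_{1/2}|\tau^{(n)}_{1/2}(1)|^2=\frac{\bar\Lambda-2\xi_3(1)}6\ .
\eeq
\noi These are equivalent to the Voloshin SR \cite{V} and to the SR for $\xi_3(1)$ \cite{xi3,U} used in \cite{src}. They imply $\xi_3(1)\le\bar\Lambda/2$.

For $L=2$ we add the channels $\frac52^-$ and $\frac32^-$ with their weights $j+\frac12$. By (\ref{master}) their total probability is $\frac{q^2}3(\sigma^2-\frac12\rho^2)$. By (\ref{energy}) the same sum weighted by $\Delta E$ is $\frac{q^2}3[\xi_3'(1)-2A'(1)-\frac12A(1)]$. The unknown derivatives drop out, because the definition of $A$ gives $\xi_3'(1)-2A'(1)=\bar\Lambda\rho^2+A(1)$. The mean excitation energy $\overline{\Delta E}_2$ of the $L=2$ states produced near zero recoil therefore obeys the SR
\beq \label{Dwave}
\overline{\Delta E}_2\,\Big(\sigma^2-\frac{\rho^2}2\Big)=\bar\Lambda\rho^2+\frac{\bar\Lambda+\xi_3(1)}4\ .
\eeq

Suppose that the $L=2$ states have $\Delta E\ge\delta_2$, and that the $\frac32^+$ states other than $n=0$ have $\Delta E\ge\delta_1>\Delta E^{(0)}_{3/2}$. Then (\ref{Dwave}), (\ref{vol}) and $\sum_n|\tau^{(n)}_{3/2}(1)|^2=\rho^2/3$ give
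\beq \label{curv}
\sigma^2\le\frac{\rho^2}2+\frac{\bar\Lambda}{\delta_2}\Big(\rho^2+\frac38\Big)\ ,\qquad
\cos^2\alpha\ge\frac{\delta_1-3\bar\Lambda/(4\rho^2)}{\delta_1-\Delta E^{(0)}_{3/2}}\ .
\eeq
\noi The first inequality complements the lower bound on the curvature of \cite{LOR}. For example, $\rho^2=1$ and $\bar\Lambda/\delta_2=0.8$ give $1.4\le\sigma^2\le1.6$. With (\ref{curv}), the bound (\ref{exclratio}) depends only on $\rho^2$, $\bar\Lambda$ and three level spacings. As for Voloshin's bound on the slope, identifying $\delta_1$ and $\delta_2$ with resonance positions means neglecting the $D^{(*)}\pi$ continuum below them. No gap is assumed in (\ref{main}), (\ref{excl}) or (\ref{Dwave}).

No model has been used so far. Let us finally see how the bounds are approached in the Bakamjian-Thomas (BT) quark models considered in \cite{src}. For a massless light quark with ground state wave function $\varphi$, their IW function is \cite{BT}
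\beq \label{BTxi}
\xi(w)=\frac1{w+1}\int\frac{d{\bf p}}{(2\pi)^3p^0}\;p\cdot(v+v')\;\varphi(p\cdot v')^*\,\varphi(p\cdot v)\ .
\eeq
\noi Put $\varphi(p)=\sqrt2\,\pi\,p^{-3/2}\psi(\ln p)$, so that $\int dy\,|\psi(y)|^2=1$. With $v'$ at rest and $p\cdot v=p^0e^u$,
\beq
\xi(w)=\frac1{4sc^3}\int_{-t}^tdu\,\cosh\frac u2\int dy\;\psi(y)^*\,\psi(y+u)\ .
\eeq
\noi Comparing with (\ref{rep}), $\nu$ is the squared modulus of the Fourier transform of $\psi$, folded onto $x\ge0$ (see \cite{Lor} for the Lorentz group structure of BT models). For $\psi(y)\propto e^{-\epsilon y^2}\cos\bar xy$ and $\epsilon\to0$, the measure concentrates at $\bar x$ and $\rho^2\to\bar\rho^2$. Since the mass operator of a BT model can be chosen freely, the bounds (\ref{main}) are optimal within this class as well.

For a positive wave function, on the other hand, (\ref{BTxi}) is positive, and (\ref{Ural}) gives $W_{3/2}>2W_{1/2}$ at every recoil. The rates listed in \cite{src} for the Godfrey-Isgur and Isgur et al.\ potentials have ratios $0.11$ and $0.19$, for $\rho^2=1.02$ and $1.28$. They refer to $n=0$ and to physical masses, so the comparison with Table 1 is only indicative, but they are of the size of the bounds.

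In conclusion, in the heavy quark limit the elastic IW function determines the probability of every $j^P$ channel at every recoil. For the rates summed over $n$, the hierarchy between $j=\frac32$ and $j=\frac12$ follows from a bound on the slope alone, and (\ref{main}) gives its optimal form. For the lowest doublet, (\ref{excl}) and (\ref{curv}) replace the hypothesis of saturation by explicit inequalities. We have not treated the hard gluon corrections \cite{Dor}, nor the $1/m_Q$ corrections, which can be large for these decays \cite{LLSW}. A measured violation of the bounds would have to be attributed to such corrections or to the $j^P$ assignment of the observed states. It could not be explained by the recoil dependence of the leading IW functions.

\end{document}
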